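# Query Complexity of Nearest-Neighbor Reconstruction in Arbitrary Normed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the exact recovery of at most $n$ hidden points in the unit ball of a $d$-dimensional normed space, using an oracle that returns the hidden point nearest to a query. When queries are confined to the region that holds the data, a cost exponential in $d$ is known to be unavoidable in the worst case. We show that this cost disappears, for every norm, once queries may be placed far enough away. If queries may lie in the ball of radius $R\ge2$, a randomized policy recovers the set with $O(nd(1+1/R)^d\log(nd)\log n)$ expected queries. No smoothness of the norm and no separation of the points is assumed. Two lower bounds show that the guarantee is close to optimal: the maximum norm requires $\Omega(nd)$ queries for every $R$, and another norm requires $e^{\Omega(d/R)}$ queries even for two points. The worst-case complexity is therefore $nd$ up to logarithmic factors when $R\ge d$, and it is polynomial exactly when $R=\Omega(d/\log(nd))$.

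**Index Terms.** Adaptive queries, nearest-neighbor oracle, normed spaces, set reconstruction, query complexity.

## I. Introduction

A nearest-neighbor oracle gives access to a hidden point set by returning, for any query location, a point of the set at minimum distance. Such oracles have been studied as a way to explore and cluster data that cannot be read directly [1]. The most basic question about them is how many adaptive queries reveal the whole set [2]–[4]. The answer also measures how much a search interface discloses about the data behind it.

In [3], Black and So consider general norms on $\mathbb R^d$, with the hidden points and the queries lying in a common compact domain. They show that the worst-case complexity over domains is governed by the kissing number of the norm, which is exponential in $d$ [5]. They also show that $e^{\Omega(d)}$ queries are needed in the Euclidean ball even for two hidden points.

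These results leave open whether the exponential cost is inherent in high-dimensional normed geometry or comes from the restriction on the queries. The distinction matters because a search interface usually accepts queries that look nothing like the stored data. We are not aware of a bound that is subexponential in $d$ and holds for all norms, even with unrestricted queries. This paper gives such a bound and determines, up to a constant factor, how far from the data the queries must be allowed to go.

Related work has treated two special domains. Prabhu and Woodruff [2] introduced the problem on the Boolean hypercube and gave an algorithm with $\exp(O(\sqrt{d\log d\log n}))$ queries. They also gave a deterministic algorithm with $O(n^{\lfloor d/2\rfloor})$ queries on the Euclidean sphere. Black, Roy and Soriano [4] reduced the hypercube bound to $(nd)^{O(\log d)}$ by placing random queries around previously discovered points at several radii. Our policy shares that idea. The analyses in [2], [4] rely on coordinatewise concentration or Euclidean convex hulls, and neither is available for a general norm.

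Our analysis compares sampling distributions instead. Follow a random ray outward from an undiscovered point until the oracle starts to return a known point. Just before the change, a query would reveal something new, and it is nearly as close to a known point as to the origin of the ray. Dilating a ball by $1+O(1/d)$ changes its volume by only a constant factor, so random queries around the known point reach this location at a comparable rate. This volume principle is familiar from maximal inequalities [6], [7]. We organize the crossings into an undirected weighted graph, and Karger's method of counting cuts [8], [9] then gives a cost nearly linear in $n$. Dependence on the separation of the points is removed by skipping empty ranges of scales, as in net-trees [10].

In more detail, let $R$ be the radius of the query region relative to the ball containing the data. Theorem 1 bounds the expected number of queries by $O(nd(1+1/R)^d\log(nd)\log(n/\delta))$ for every norm, with failure probability $\delta$. Theorem 2 shows that the factor $nd$ is necessary, and Theorem 3 shows that a factor exponential in $d/R$ is necessary. Corollary 1 combines the three.

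Section II defines the model and Section III describes the policy. Section IV presents the upper and lower bounds, and Section V concludes. Supporting proofs are given in the appendices.

## II. Problem Formulation

Let $\|\cdot\|$ be a known norm on $\mathbb R^d$ with closed unit ball $B$, and write $B(a,r)=a+rB$. The hidden set $H\subset B$ is nonempty and has at most $n$ elements, where $n\ge2$ is known. A query $q$ returns a point $\pi(q)\in H$ satisfying

$$\|q-\pi(q)\|=\min_{h\in H}\|q-h\|.$$

For norms that are not strictly convex, ties can occur on sets of positive volume. We allow $\pi$ to be any measurable selection of a nearest point. It may depend on $H$ and on the policy, but not on the policy's random choices. Oracles that break ties adaptively are treated in the remark after Theorem 1.

A policy has *reach* $R$ if all of its queries lie in $RB$. It may be randomized and adaptive, and it succeeds if it outputs exactly $H$. Its cost is the largest expected number of queries over all $H$ and $\pi$. We count queries only and do not restrict computation.

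Let $T^*(n,d,R)$ denote the supremum, over all norms on $\mathbb R^d$, of the least cost of a policy with reach $R$ that succeeds with probability at least $2/3$ on every instance. All constants in asymptotic notation are absolute.

## III. Query Allocation Policy

### A. Multiscale policy

Fix $\delta\in(0,1/2]$ and $R\ge2$. If $R>2d$, replace $R$ by $2d$. Set

$$\gamma=1+\frac1d,\qquad L=2^{11}n^2d^3,\qquad \lambda=8\Big(1+\frac1R\Big)^d\ln\frac{8n^4}{\delta}. \tag{1}$$

The *scales* are the numbers $(R+1)\gamma^{-j}$ for $j=0,1,2,\ldots$. Every scale is at most $3d$.

A *batch* with center $a$ and scale $r$ is generated by drawing a Poisson process of constant intensity $\lambda/\mathrm{vol}(rB)$ on $B(a,(1+3/d)r)$ and querying those of its points that lie in $RB$. The expected size of a batch is at most $\lambda(1+3/d)^d\le e^3\lambda$.

The policy keeps a list $h_1,h_2,\ldots$ of the distinct points returned so far, in order of first appearance, starting with $h_1=\pi(0)$. Put $\rho_1=2$, and $\rho_i=\min_{l<i}\|h_i-h_l\|$ for $i\ge2$. The listed points are processed in order. To process $h_i$, the policy issues two batches at every scale $r\in[\rho_i/L,\,L\rho_i]$:

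1. a batch centered at $h_i$;
2. a batch centered at the earliest listed point within distance $Lr/2$ of $h_i$.

Newly returned points are appended to the list. When all listed points have been processed, the policy outputs the list, denoted by $\hat H$.

Since $\ln\gamma\ge1/(2d)$, each point gives rise to at most $2(1+4d\ln L)$ batches. The expected number of queries is therefore at most

$$1+2e^3\lambda n(1+4d\ln L). \tag{2}$$

### B. Clusters and served scales

The following notions are used only in the analysis. Let $M=6nd^2$. For a scale $r$, join two points of $H$ if their distance is at most $r/M$, and call the connected components *$r$-clusters*. Let $C_r(h)$ be the $r$-cluster containing $h$. Each $r$-cluster has diameter at most $nr/M\le r/d$.

For every scale $r$ and every $r$-cluster $C$, let $\Pi_{r,C}$ be a Poisson process on $\mathbb R^d$ with intensity $\lambda/\mathrm{vol}(rB)$. These processes are mutually independent. We realize the first batch of scale $r$ whose center lies in $C$ by restricting $\Pi_{r,C}$ to the ball of that batch. All other batches use fresh randomness. This leaves the law of the policy unchanged, because $\Pi_{r,C}$ is not examined before it is used.

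Say that $h\in H$ is *served at scale $r$* if some batch of scale $r$ has its center in $C_r(h)$. Such a center is within $r/d$ of $h$. Hence, if $h$ is served at scale $r$, then

$$\text{every point of }\ \Pi_{r,C_r(h)}\cap B\big(h,(1+2/d)r\big)\cap RB\ \text{ is queried.} \tag{3}$$

Although each discovered point initiates batches on only a short range of scales, the scales that are omitted lie in large gaps of $\hat H$. The next lemma, proved in Appendix A, makes this precise.

**Lemma 1.** *A point $h\in\hat H$ is served at scale $r$ if either*

*(a) $r\ge2/L$, or*

*(b) some $h'\in\hat H$ satisfies $nr/L<\|h-h'\|\le Lr/4$.*

## IV. Performance Guarantees

We first bound the cost of the policy for an arbitrary norm. We then examine the dependence on $nd$ and on $d/R$ separately.

### A. Upper bound: arbitrary norm and reach $R\ge2$

**Theorem 1.** *For every norm on $\mathbb R^d$, every $R\ge2$ and every $\delta\in(0,1/2]$, the policy of Section III has reach $R$ and outputs $H$ with probability at least $1-\delta$. Its expected number of queries is*

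$$O\Big(nd\Big(1+\frac1R\Big)^d\log(nd)\log\frac n\delta\Big). \tag{4}$$

*Proof.* The bound (4) follows from (1) and (2). When $R$ is replaced by $2d$, the exponential factor is at most $\sqrt e$. For correctness we may assume $|H|\ge2$. We define two events in terms of the processes $\Pi_{r,C}$ and show that together they force $\hat H=H$.

*Step 1: the crossing graph.* Let $\nu$ be the uniform probability measure on $B$. For $x\in H$, a scale $r$ and disjoint sets $A,A'\subset H$, let $E_{x,r}(A,A')$ be the set of $z\in B$ such that $x+\gamma rz\in RB$ and such that one of

$$\pi(x+rz),\qquad \pi(x+\gamma rz)$$

lies in $A$ and the other lies in $A'$. By convexity, $x+rz\in RB$ as well.

For each unordered pair of distinct $r$-clusters $C,C'$, fix a point $x_r(C,C')\in H$ that maximizes $\nu(E_{x,r}(C,C'))$ over $x\in H$. For distinct $h,u\in H$, define

$$w(h,u)=\sum_{r:\ C_r(h)\ne C_r(u)}\nu\big(E_{x,r}(\{h\},\{u\})\big),\qquad x=x_r\big(C_r(h),C_r(u)\big). \tag{5}$$

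Only finitely many terms are nonzero, since at small scales both oracle answers equal $x$. The weights are symmetric. For a nonempty proper subset $S\subset H$, put

$$w(S)=\sum_{h\in S,\ u\notin S}w(h,u).$$

Lemma 2 in Appendix B shows that every such cut is heavy:

$$w(S)\ \ge\ \beta:=\tfrac14(1+1/R)^{-d}. \tag{6}$$

*Step 2: every cut is crossed by a sample.* Fix $S$, a scale $r$ and an $r$-cluster $C$. Consider all choices of

$$h\in S\cap C,\qquad u\in H\setminus(S\cup C),\qquad z\in E_{x,r}(\{h\},\{u\}),\quad\text{where } x=x_r(C,C_r(u)).$$

For each choice, let $q$ be the one of the two points $x+rz$ and $x+\gamma rz$ with $\pi(q)=u$. Let $X_{r,C}(S)\subset RB$ be the set of all points $q$ obtained in this way.

The other point $q'$ has $\pi(q')=h$. Since $x\in H$, we have $\|q'-h\|\le\|q'-x\|\le\gamma r$. Also $\|q-q'\|\le r/d$, and $\|q-u\|\le\|q-h\|$. The points $h$ and $u$ lie in different $r$-clusters. Therefore

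$$\|q-h\|\le(1+2/d)r,\qquad r/M<\|u-h\|\le6r. \tag{7}$$

We next bound the volume of $X_{r,C}(S)$. Fix a second cluster $C'$, which fixes $x$. Split the vectors $z$ that arise with $u\in C'$ into those with $q=x+rz$ and those with $q=x+\gamma rz$. Let the two parts have $\nu$-measures $p_1$ and $p_2$. Their images have volumes $p_1\mathrm{vol}(rB)$ and $\gamma^dp_2\mathrm{vol}(rB)$. The union of the images thus has volume at least $\frac12(p_1+p_2)\mathrm{vol}(rB)$.

These images lie in $\pi^{-1}(C')$, so they are disjoint for different $C'$. The sum of $p_1+p_2$ over $r$, $C$ and $C'$ is exactly $w(S)$. Consequently

$$\sum_{r,C}\frac{\mathrm{vol}(X_{r,C}(S))}{\mathrm{vol}(rB)}\ \ge\ \frac{w(S)}2. \tag{8}$$

Let $\mathcal A$ be the event that, for every nonempty proper $S\subset H$, some process $\Pi_{r,C}$ has a point in $X_{r,C}(S)$. By (8) and independence, a given $S$ violates this condition with probability at most $e^{-\lambda w(S)/2}$.

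We use the following theorem of Karger [8], [9]. If every cut of an undirected graph with nonnegative weights and at most $n$ vertices has weight at least $\beta>0$, then for each integer $i\ge1$ at most $n^{2i}$ cuts have weight at most $i\beta$. Each cut corresponds to two sets $S$, and $e^{-\lambda\beta/2}=\delta/(8n^4)$. Grouping the sets according to $i\beta\le w(S)<(i+1)\beta$ gives

$$\mathbb P(\mathcal A^c)\le\sum_{i\ge1}2n^{2i+2}\Big(\frac{\delta}{8n^4}\Big)^i\le2\sum_{i\ge1}\Big(\frac\delta8\Big)^i\le\frac\delta2. \tag{9}$$

*Step 3: close neighbors are visible from a distance.* For distinct $h,u\in H$ and $t>0$, define

$$F(h,u,t)=\Big\{q\in B(h,t):\ \|q-u\|<\|q-h\|-\frac{\|u-h\|}{16d}\Big\}. \tag{10}$$

Lemma 3 in Appendix C shows that this set has volume at least $\mathrm{vol}(tB)/(4d)$ whenever $t\ge4d\|u-h\|$.

Call a triple $(h,u,D)$ *admissible* if $h,u\in H$ are distinct, $D$ equals $1$ or the distance from $h$ to another point of $H$, and

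$$64d\|u-h\|\le D\le1.$$

There are at most $n^3$ admissible triples. Let $\mathcal B$ be the event that, for each of them, there is a scale $t\in[D/16,D/4)$ at which $\Pi_{t,C_t(h)}$ has a point in $F(h,u,t)$.

Since $\gamma^d<4$, this interval contains at least $d$ scales, and Lemma 3 applies to each. A given triple therefore fails with probability at most $e^{-\lambda/4}$, and

$$\mathbb P(\mathcal B^c)\le n^3e^{-\lambda/4}\le\delta/2. \tag{11}$$

*Step 4: recovery.* Suppose that $\mathcal A$ and $\mathcal B$ both occur but $\hat H\ne H$. Apply $\mathcal A$ with $S=\hat H$. We obtain a scale $r$, points $h\in\hat H$ and $u\in H\setminus\hat H$, and a point $q\in\Pi_{r,C_r(h)}\cap RB$ with $\pi(q)=u$, all satisfying (7).

If $h$ were served at scale $r$, then $q$ would have been queried by (3), and $u$ would be in $\hat H$. So $h$ is not served at scale $r$. By Lemma 1, $r<2/L$, and every point of $\hat H$ is of one of two kinds:

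- *near*, at distance at most $nr/L$ from $h$;
- *far*, at distance more than $Lr/4$ from $h$.

Write $\rho=\|u-h\|$. By (7), the near points are within $nM\rho/L\le\rho/(16d)$ of $h$. Let $D$ be the minimum of $1$ and the distances from $h$ to the far points. Since $Lr/4<1$, we have

$$D>Lr/4\ge L\rho/24\ge64d\rho.$$

Thus $(h,u,D)$ is admissible. The event $\mathcal B$ supplies a scale $t\in[D/16,D/4)$ and a point $q^*\in\Pi_{t,C_t(h)}\cap F(h,u,t)$.

The point $h$ is served at scale $t$. If $D=1$, this follows from Lemma 1(a). Otherwise it follows from Lemma 1(b), applied to a far point at distance $D$, because $nt/L<D\le16t\le Lt/4$. Moreover $q^*\in B(h,t)\subset RB$, since $t<1$ and $R\ge2$. By (3), $q^*$ is queried.

For every near point $h'$, (10) gives

$$\|q^*-u\|<\|q^*-h\|-\rho/(16d)\le\|q^*-h'\|.$$

For every far point $h'$,

$$\|q^*-h'\|\ge D-t>t>\|q^*-u\|.$$

The answer to $q^*$ therefore lies outside $\hat H$. This is impossible, because $\hat H$ contains every answer. Hence $\hat H=H$ on $\mathcal A\cap\mathcal B$, and (9) and (11) complete the proof. ∎

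*Remark.* Suppose that the oracle may break ties as a function of the entire history. The same policy then succeeds with probability at least $1-\delta$ if $\lambda$ is multiplied by $n$.

To see this, carry out Steps 1 and 2 separately for each $S$, using a fixed selection $\pi_S$ that returns a point of $S$ whenever one is nearest. Every nearest neighbor of a point in $X_{r,C}(S)$ then lies outside $S$. A union bound over all subsets replaces (9) by $2^ne^{-n\lambda\beta/2}\le\delta/2$. Steps 3 and 4 are unchanged. Thus the cost remains polynomial for $R\ge d$, with an additional factor of $n$.

The reach affects the failure analysis mainly through (6). The factor $(1+1/R)^{-d}$ is the fraction of a ball $B(x,R+1)$ occupied by the query region. It measures how much the sampling distributions around different hidden points overlap at the largest scale. For $R\ge d$ this overlap is bounded below by a constant, and (4) is nearly linear in $nd$.

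### B. Lower bound: unlimited reach

The factor $nd$ in (4) cannot be avoided, however far away the queries are placed. The proof is in Appendix D.

**Theorem 2.** *Let $d\ge20$ and $n\ge2$. For the maximum norm on $\mathbb R^d$, every policy that succeeds with probability at least $2/3$ has cost at least $nd/300$, even if its queries are unrestricted.*

In the maximum norm, a point displaced from a known point along one coordinate is strictly closer only to queries in which that coordinate dominates. Each hidden point can thus force a search through the coordinates. The construction uses a fixed rule that resolves ties in favor of the known points.

### C. Lower bound: limited reach

The exponential factor in (4) is also necessary, up to the constant in the exponent. The proof is in Appendix E and does not depend on how ties are broken.

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. For all $d$ and $R$ with $1\le R\le cd$, there is a norm on $\mathbb R^d$ for which every policy with reach $R$ and success probability at least $2/3$ has cost at least $\frac19e^{cd/R}$, even when $|H|=2$.*

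Together the three theorems describe the worst case over norms.

**Corollary 1.** *For $n\ge2$, $R\ge2$ and all $d$ larger than an absolute constant,*

$$\ln T^*(n,d,R)=\Theta\Big(\ln(nd)+\frac dR\Big).$$

*In particular, $T^*$ is polynomial in $n$ and $d$ if and only if $R=\Omega(d/\log(nd))$. For $R\ge d$,*

$$nd/300\ \le\ T^*(n,d,R)\ \le\ O\big(nd\log(nd)\log n\big).$$

*Proof.* The upper bounds follow from Theorem 1 with $\delta=1/3$. Theorem 2 gives $\ln T^*\ge\ln(nd)-6$. For $R\le cd$, Theorem 3 gives $\ln T^*\ge cd/R-3$. For $R>cd$, the term $d/R$ is bounded by a constant. ∎

## V. Conclusion and Future Work

The exponential cost of reconstructing a point set from nearest-neighbor queries can be removed in every norm by enlarging the query region. With reach $d$, the worst-case complexity is $nd$ up to two logarithmic factors. With smaller reach, the additional cost is exponential in $d/R$, and some norms require it.

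Several questions remain. We have not determined the logarithmic factors or the constant in the exponent. We do not know whether the extra factor of $n$ for adaptive tie-breaking is needed, or whether the bound of Theorem 2 can be attained without ties. It would also be useful to identify the geometric property of an individual norm that determines the reach it requires.

## Appendix A: Proof of Lemma 1

Join two points of $\hat H$ if their distance is at most $r/L$. Each resulting component has diameter less than $nr/L$. Since $L\ge M$, each is contained in an $r$-cluster. Let $h_i$ be the earliest listed point in the component of $h$. It suffices to find a batch of scale $r$ centered at $h_i$.

We have $r\le L\rho_i$. For $i=1$ this holds because $r\le3d\le2L$. For $i\ge2$ it holds because no earlier point belongs to the component of $h_i$. If also $\rho_i\le Lr$, then $r\in[\rho_i/L,L\rho_i]$, and the required batch is issued when $h_i$ is processed. This covers case (a), where $\rho_i\le2\le Lr$.

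It remains to treat case (b) with $\rho_i>Lr$. In this case no point listed before $h_i$ is within $Lr$ of $h_i$. The point $h'$ belongs to a different component from $h$. Let $h_j$ be the earliest point of that component. Then

$$\|h_i-h_j\|\le Lr/4+2nr/L\le Lr/2,$$

so $j>i$. It follows that $r/L<\rho_j\le Lr$, and scale $r$ is used when $h_j$ is processed.

The second batch at that step is centered at the earliest point $h_l$ within $Lr/2$ of $h_j$. We have $l\le i$ and $\|h_l-h_i\|\le Lr$, which forces $l=i$. ∎

## Appendix B: Weight of a Cut

**Lemma 2.** *For every nonempty proper subset $S\subset H$, the weights (5) satisfy $w(S)\ge\beta=\frac14(1+1/R)^{-d}$.*

*Proof.* Let $U=H\setminus S$. Choose $h\in S$ and $u\in U$ at minimum distance $\rho$. We first find a scale $r_1$ with $r_1/M<\rho$ and a set

$$K\subset B(h,r_1)\cap B(u,r_1)\cap RB\qquad\text{with}\qquad \mathrm{vol}(K)\ge2\beta\,\mathrm{vol}(r_1B). \tag{12}$$

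If $\rho\le1/(2d)$, let $r_1$ be the largest scale not exceeding $2d\rho$. Then $d\rho\le r_1\le1$ and $r_1/M<\rho$. Take $K=B((h+u)/2,\,r_1-\rho/2)$. It lies in both balls and in $RB$. Its volume relative to $r_1B$ is at least $(1-1/(2d))^d\ge1/2\ge2\beta$.

If $\rho>1/(2d)$, let $r_1=R+1$ and $K=RB$. Then $r_1/M\le1/(2d)<\rho$. The volume of $K$ relative to $r_1B$ is $(1+1/R)^{-d}\ge2\beta$. This establishes (12).

At least half of $K$ is mapped by $\pi$ into one side of the cut. Let $x$ be whichever of $h$ and $u$ lies on the other side. Let $G$ be the set of $z\in B$ such that $x+r_1z\in K$ and $\pi(x+r_1z)$ is on the side opposite to $x$. By (12), $\nu(G)\ge\beta$.

Fix $z\in G$ and consider the points $x+rz$ for scales $r\le r_1$. All of them lie in $RB$ by convexity. For $r<\rho/2$, the answer $\pi(x+rz)$ is on the same side as $x$, since every point on the other side is at distance at least $\rho-r>r$. The answer must therefore change sides between two consecutive scales. Thus $z\in E_{x,r}(S,U)$ for some $r<r_1$, and

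$$\sum_{r<r_1}\nu\big(E_{x,r}(S,U)\big)\ge\beta. \tag{13}$$

For $r<r_1$ we have $r/M<\rho$, so every $r$-cluster lies entirely in $S$ or entirely in $U$. Keep only these scales in (5) and use the maximizing property of $x_r(C,C')$. This gives

$$w(S)\ \ge\ \sum_{r<r_1}\ \sum_{C\subset S,\ C'\subset U}\nu\big(E_{x_r(C,C'),r}(C,C')\big)\ \ge\ \sum_{r<r_1}\ \sum_{C\subset S,\ C'\subset U}\nu\big(E_{x,r}(C,C')\big).$$

The last expression equals the left side of (13). ∎

## Appendix C: Visibility of a Close Neighbor

**Lemma 3.** *If $\rho=\|u-h\|>0$ and $t\ge4d\rho$, then the set (10) satisfies $\mathrm{vol}(F(h,u,t))\ge\mathrm{vol}(tB)/(4d)$.*

*Proof.* Translate so that $h=0$, and put $f(q)=\max\{\|q\|-\|q-u\|,\,0\}$. The triangle inequality gives $f\le\rho$.

Let $\tau\ge\rho/2$. A chord of $\tau B$ parallel to $u$ has length $\ell\le2\tau$, measured in the norm. Translation by $u$ moves a portion of length $\min\{\ell,\rho\}\ge\ell\rho/(2\tau)$ of this chord outside $\tau B$. By Fubini's theorem,

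$$\mathrm{vol}\big(B(u,\tau)\setminus\tau B\big)\ \ge\ \frac{\rho}{2\tau}\,\mathrm{vol}(\tau B).$$

Now $f(q)$ is the length of the set of $\tau$ with $\|q-u\|\le\tau<\|q\|$. Also $B(u,\tau)\subset tB$ for $\tau\le t-\rho$. Therefore

$$\frac1{\mathrm{vol}(tB)}\int_{tB}f\ \ge\ \frac{\rho}{2t^d}\int_{\rho/2}^{t-\rho}\tau^{d-1}\,d\tau\ =\ \frac{\rho}{2d}\Big[\Big(1-\frac\rho t\Big)^d-\Big(\frac{\rho}{2t}\Big)^d\Big]\ \ge\ \frac{5\rho}{16d}.$$

The last step uses $(1-\rho/t)^d\ge3/4$ and $(\rho/2t)^d\le1/8$.

If $F(0,u,t)$ occupies a fraction $p$ of $tB$, then the average of $f$ over $tB$ is at most $p\rho+\rho/(16d)$. Hence $p\ge1/(4d)$. ∎

## Appendix D: Proof of Theorem 2

We begin with a standard reduction, which is also used in Appendix E. Suppose that a policy has cost $\bar T$ and success probability at least $2/3$. Stop it after $T=\lfloor3\bar T\rfloor$ queries. By Markov's inequality, it still succeeds with probability at least $1/3$. For any finite family of instances, we may then fix its random choices to obtain a deterministic policy that makes at most $T$ queries and succeeds on at least a third of the family.

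Let $m=\lfloor n/2\rfloor$ and $\Delta=1/(m+1)$. Write $\mathbf 1$ for the all-ones vector and $e_i$ for the coordinate vectors. For $(i_1,\ldots,i_m)\in\{1,\ldots,d\}^m$, let $H$ consist of the points

$$a_j=j\Delta\mathbf 1,\qquad b_j=a_j+\Delta e_{i_j},\qquad j=1,\ldots,m.$$

All of them lie in $B$. The oracle resolves ties in favor of the points $a_j$, and then in favor of the smallest index $j$.

Fix a query $q$, and put

$$g(\tau)=\|q-\tau\mathbf 1\|_\infty=\max\Big\{\max_iq_i-\tau,\ \tau-\min_iq_i\Big\}.$$

The oracle can return $b_j$ only if $\|q-b_j\|_\infty<\min_l g(l\Delta)$. This has two consequences:

- We must have $g(j\Delta)<\min_lg(l\Delta)+\Delta$. Since $g$ is V-shaped with slopes $\pm1$, at most two indices $j$ satisfy this inequality.
- The index $i_j$ must be the unique coordinate at which $\|q-a_j\|_\infty$ is attained.

The answer to $q$ is therefore determined by at most two questions of the form "is $i_j=i$?", and these questions depend only on $q$.

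Simulate the deterministic policy with such questions, and append $m$ more questions that check its output. Skip any question about an index $j$ that has already received a positive answer. A successful run asks at most $2T+m$ questions and receives exactly $m$ positive answers. The positions of the positive answers determine the run, and hence the instance. Thus

$$\frac{d^m}{3}\le\binom{2T+m}{m}\le\Big(\frac{e(2T+m)}{m}\Big)^m.$$

It follows that $2T\ge m(d/(3e)-1)\ge0.072\,md$ for $d\ge20$. Since $\bar T\ge T/3$ and $m\ge n/3$, we obtain $\bar T\ge nd/300$. ∎

## Appendix E: Proof of Theorem 3

The norm is built from random vectors, in the spirit of Gluskin's spaces [12]. Write $|\cdot|_2$ for the Euclidean norm.

We use the restricted isometry property of random sign matrices [11] in the following form. There is an absolute constant $c_0>0$ such that, whenever $N\ge3s$ and $s\ln(N/s)\le c_0d$, there exist Euclidean unit vectors $x_1,\ldots,x_N\in\mathbb R^d$ with

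$$\tfrac12|a|_2^2\le\Big|\sum_ia_ix_i\Big|_2^2\le2|a|_2^2$$

for all $a\in\mathbb R^N$ having at most $s$ nonzero entries. For $s\ge2$ these vectors are distinct. By duality,

$$\sum_{i\in I}\langle v,x_i\rangle^2\le2|v|_2^2\qquad\text{for all } v\in\mathbb R^d \text{ and all } |I|\le s. \tag{14}$$

Set

$$c=\frac{c_0}{2202},\qquad s=\lceil1100R\rceil,\qquad \kappa=\frac{c_0d}{s},\qquad N=\lfloor se^\kappa\rfloor.$$

For $1\le R\le cd$ we have $s\le1101R$ and $\kappa\ge2cd/R\ge2$. Hence $N\ge3s$, and the vectors exist. Define

$$Y=\big\{y:\ |y|_2^2\le R,\ \ |\langle y,x_j\rangle|\le1\text{ for all }j\big\},\qquad \|q\|=\max_{y\in Y}\langle y,q\rangle.$$

This is a norm, and $\|x_i\|\le1$ for all $i$.

**Lemma 4.** *If $\|q\|\le R$, then $\|q-x_i\|>\|q\|$ for all but at most $1040R$ indices $i$.*

*Proof.* Choose $y\in Y$ with $\langle y,q\rangle=\|q\|$, and let $J=\{j:|\langle y,x_j\rangle|\ge1/8\}$. By (14), every subset of $J$ with at most $s$ elements has at most $128R$ elements. Since $128R<s$, it follows that $|J|\le128R$.

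Let $P$ be the orthogonal projection onto the span of $q$, $y$ and $\{x_j:j\in J\}$. Its rank is at most $130R$. Put $W=\{i:|Px_i|_2^2\ge1/4\}$, which contains $J$. Summing (14) over an orthonormal basis of the range of $P$ shows that every subset of $W$ with at most $s$ elements has at most $8\cdot130R$ elements. Since $1040R<s$, we get $|W|\le1040R$.

Fix $i\notin W$. The vector $v=x_i-Px_i$ is orthogonal to $q$, to $y$ and to every $x_j$ with $j\in J$. It satisfies $3/4<|v|_2^2=\langle v,x_i\rangle\le1$. Let

$$\eta=\frac{9}{64R},\qquad y'=(1-\eta)y-\frac38v.$$

Then $y'\in Y$, because:

- $|y'|_2^2\le(1-\eta)R+9/64=R$;
- for $j\in J$, $|\langle y',x_j\rangle|=(1-\eta)|\langle y,x_j\rangle|\le1$;
- for $j\notin J$, $|\langle y',x_j\rangle|\le1/8+3/8$.

Using $i\notin J$ and $\|q\|\le R$, we conclude that

$$\|q-x_i\|\ \ge\ \langle y',q-x_i\rangle\ =\ (1-\eta)\big(\|q\|-\langle y,x_i\rangle\big)+\frac38|v|_2^2\ \ge\ \|q\|-\frac9{64}-\frac18+\frac9{32}\ >\ \|q\|.$$

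∎

Now consider the $N$ instances $H=\{0,x_i\}$. Take a deterministic policy with at most $T\le3\bar T$ queries, as in Appendix D, and follow the run in which every answer is $0$. By Lemma 4, all but at most $1040RT$ of the instances produce exactly this run. Its output is correct for at most one of them. Hence

$$1040RT+1\ \ge\ N/3\ \ge\ (1100Re^\kappa-1)/3.$$

This gives $T\ge e^\kappa/3$, and therefore $\bar T\ge e^\kappa/9\ge\frac19e^{cd/R}$. ∎
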